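# The classification of pentagram maps by algebraic entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, which generalized pentagram maps $T_{I,J}$ have zero algebraic entropy. Apart from shifts, they are the long-diagonal maps, their inverses, and one family in $\mathbb P^3$. These have at most quadratic degree growth, and all others have exponential growth. In particular, the Khesin–Soloviev conjecture that the maps $T_{I,I}$ are integrable holds, in the sense of entropy, in dimension 3 and fails in every higher dimension. We also prove Weinreich's conjecture that every truly skew planar pentagram map has dynamical degree 4.

## 1. Introduction

Schwartz's pentagram map [Sch] is completely integrable [OST, So]. Gekhtman, Shapiro, Tabachnikov and Vainshtein [GSTV] included it in a family of integrable maps on polygons in higher dimensions. This raised the question of which maps defined by intersecting diagonals are integrable.

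Let $A,B\subset\mathbb Z$ have $d\ge2$ elements each. For a generic polygon $(v_j)_{j\in\mathbb Z}$ in $\mathbb P^d(\mathbb C)$, put
$$H_i=\operatorname{span}(v_{i+a}:a\in A),\qquad v'_j=\bigcap_{b\in B}H_{j-b},\qquad T_{A,B}(v)=v'.$$
Thus $H_i$ contains all $v_{i+a}$ and all $v'_{i+b}$. Up to shifts, these are the maps $T_{I,J}$ of Khesin and Soloviev [KS2, KS3]. Here $I$ lists the *gaps* between consecutive elements of $A$, and $J$ lists the gaps of $B$ in reverse order.

Following [W], let $\deg T^t$ be the total degree of the formula, in lowest terms, for one vertex of $T^t(v)$. The *dynamical degree* is $\lambda=\lim(\deg T^t)^{1/t}$. The vanishing of the *algebraic entropy* $\log\lambda$ is a standard criterion of discrete integrability.

**Known results.** Integrable families were found in [GSTV, KS1, KS2, MB, GP, I]. The integrable maps $T_{I,J}$ among them were unified by Izosimov and Khesin [IK] as the *long-diagonal maps* and their inverses.

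From computer experiments, Khesin and Soloviev conjectured that $T_{(2,3),(1,1)}$ is not integrable [KS3] and that every $T_{I,I}$ is integrable [BMMT, §4.3]. To my knowledge, no map $T_{I,J}$ has been proved non-integrable.

In the plane, Weinreich [W] proved that $\lambda=1$ for all $T_{I,J}$. He also studied *truly skew* maps, which intersect two diagonals of different lengths. He proved $\lambda=4$ for certain congruence classes of parameters modulo 8, and conjectured it for all truly skew maps.

**New results.** An *$m$-progression* is a finite arithmetic progression with difference $m$. Call $(A,B)$ *admissible* if one of the following holds:

1. $B$ is a translate of $A$, so that $T_{A,B}$ is a shift.
2. For some $m$, one set is an $m$-progression and the other is a union of two $m$-progressions. These give the long-diagonal maps and their inverses.
3. $d=3$ and $B$ is a translate of $-A$.

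**Theorem 1.** *If $(A,B)$ is admissible, then $\deg T_{A,B}^t=O(t^2)$. Otherwise $\lambda(T_{A,B})>1$.*

So $T_{(2,3),(1,1)}$ has positive entropy. The maps $T_{I,I}$ have zero entropy for $d\le3$. For $d\ge4$ they have positive entropy unless they are shifts.

**Theorem 2.** *Let $a,b,c,e$ be distinct integers with $|a-b|\ne|c-e|$. The planar map $v'_i=\overline{v_{i+a}v_{i+b}}\cap\overline{v_{i+c}v_{i+e}}$ satisfies $\deg T^t=4^t$ for all $t$.*

These theorems concern infinite polygons, or equivalently $n$-gons with $n$ a large multiple of $t$. I do not claim lower bounds for fixed $n$, or a Poisson structure for family 3.

The main tool for Theorem 1 is a criterion that deduces exponential growth from a linear computation in one lower dimension (§4, §5). It leaves two families, which are treated in §6. The classification is assembled in §7, and Theorem 2 is proved in §8.

## 2. Preliminaries

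For $z\in(\mathbb C^*)^n$ and an $n$-element set $S\subset\mathbb Z$, let $\Delta^S(z)=\det(z_l^s)$. By Descartes' rule of signs, it is nonzero when the $z_l$ are distinct and positive. So the *geometric polygon* $v_j=(z_l^j)_l$ with such $z$ is sent to its image under an invertible diagonal matrix. In particular, all iterates are generically defined.

Write $\lambda(A,B)=\lambda(T_{A,B})$. Degrees do not change if we translate either set or reflect both. If $D_A$ denotes the map $v\mapsto H$, then $T_{A,B}=D_{-B}D_A$ and $T_{-B,-A}=D_AD_{-B}$. Hence
$$\deg T_{B,A}^{t+1}\le d^2\deg T_{A,B}^t,$$
so we may also exchange $A$ and $B$.

**Limits.** If rational functions of degree at most $D$ converge to a rational function on a Zariski dense set, then the limit has degree at most $D$. To see this, normalize the coefficients and pass to a subsequence.

We will write vertices and hyperplanes in affine coordinates depending on $\varepsilon$. The incidence equations, which are linear at each half-step, will converge as $\varepsilon\to0$ to systems that are generically uniquely solvable. Generic orbits then converge. We may take further limits, specialize the data, and make substitutions of degree polynomial in $t$. *Exponential degree growth in any system obtained in this way implies $\lambda>1$.*

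**Lemma 3.** *Let $A',B'$ be obtained from $A,B$ by deleting both minima, or both maxima. Then $\lambda(A,B)\ge\lambda(A',B')$.*

*Proof.* By symmetry, assume that we delete $\min A=\min B=0$. Write $v_j=(\varepsilon^jy_j,w_j)$ and $H_i=(-\varepsilon^{-i}\eta_i,G_i)$, with $w_j,G_i\in\mathbb C^d$. The equations are
$$\langle w_{i+a},G_i\rangle=\varepsilon^ay_{i+a}\eta_i,\qquad \langle w'_{i+b},G_i\rangle=\varepsilon^by'_{i+b}\eta_i .$$
In the limit, those with $a,b\neq0$ say $w'=T_{A',B'}(w)$. The other two determine $\eta$ and $y'$, which are generically nonzero. ∎

## 3. Admissible pairs have quadratic growth

### Family 2

We use the refactorization of [I, IK]. Let $A$ be an $m$-progression, and let $B=B_1\sqcup B_2$ be a union of two that is not a translate of $A$. The sets $J_s=\bigcap_{b\in B_s}(A-b)$ are disjoint $m$-progressions with $d+2$ elements in total. The vertex $v'_j$ is the intersection of the spans of $v_{j+J_1}$ and $v_{j+J_2}$. Thus
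$$v'=D_1v=D_2v,$$
where $D_s$ is a difference operator supported on $J_s$, with coefficients of degree $d+1$ in $v$.

At each site, the equation $D_1'D_2=D_2'D_1$ imposes $d+1$ conditions on $d+2$ unknowns. A nonzero solution satisfies $D_1'v'=D_2'v'$, so it is the pair of operators attached to $v'$. With these normalizations, a product of operators from successive times depends only on how many factors have index 2.

Let $G_k$ be the product over times $t-1,\dots,1$ with $k$ such factors. It is supported on the sumset $(t-1-k)J_1+kJ_2$, and
$$T^tv=G_0D_1v,\qquad G_kD_2=G_{k+1}D_1\quad(0\le k\le t-2).$$
At each site the latter equations form a linear system with $d\binom t2+t$ unknowns and one equation fewer.

This system has full rank at a positive geometric polygon. There $D_s$ has symbol $z^{\min J_s}\delta_s(z^m)$. The polynomials $\delta_1,\delta_2$ are coprime, since otherwise a polynomial with $d$ terms would have $d$ positive roots. So the relation $G_0\delta_2^{t-1}=G_{t-1}\delta_1^{t-1}$ forces $G_0\propto\delta_1^{t-1}$, and $G_0$ determines the other $G_k$.

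Cramer's rule now gives $\deg T^t=O(t^2)$.

### Family 3

Here $T=D_A^2$ up to a shift. Consider more generally points of $\mathbb P^3$ indexed by $(\mathbb Z/N)^2$, with $N$ large. Let $D$ assign to $i$ the plane through the *up-triangle* $\{i,i+e_1,i+e_2\}$. Its inverse uses the *down-triangles* $\{i,i-e_1,i-e_2\}$. The orbits are the Cox lattices of [KiS].

The map $D_A$ is a specialization of $D$, so it suffices to show that $\delta_n=\deg D^n$ equals $2n^2+1$.

Let $Z_i^+$ and $Z_i^-$ be the codimension 2 loci where the up- or down-triangle $i$ is collinear. Near the generic point of $Z_i^\pm$, the graph of $D^{\pm1}$ is the blow-up of that locus. We need two facts.

(a) *$D$ is a local isomorphism from the generic point of $Z_i^-$ to that of $Z^+_{i-e_1-e_2}$.* Indeed, the planes of the three adjacent up-triangles contain the line, and their indices form an up-triangle. At every vertex, one of the three planes through it has two free vertices and the other two planes are distinct. So the three planes are independent, and $D^{-1}$ is defined at the image.

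(b) *The locus $F_i$ where the three planes through vertex $i$ are dependent corresponds under $D$ to the exceptional divisor over $Z_i^-$.* This hypersurface is irreducible: choose a line through the vertex, and then three lines meeting it. At its generic point, the image under $D$ determines all other vertices and confines vertex $i$ to a line. Counting dimensions, $F_i$ dominates $Z_i^-$. The symmetric statement holds for $D^{-1}$.

Follow a prime divisor under iteration. It remains a divisor until it becomes some $F_i$. It then becomes the exceptional divisor over a locus $Z^-$, then the exceptional divisor over a locus $Z^+$, and then a divisor again.

Represent all points and planes by primitive polynomial vectors. By the previous paragraph, the common factor of a down-triangle wedge product at step $n$ equals that of an up-triangle wedge product at step $n+1$. Comparing degrees,
$$3\delta_n-\delta_{n-1}=3\delta_{n+1}-\delta_{n+2}\quad(n\ge1),\qquad(\delta_0,\delta_1,\delta_2)=(1,3,9).$$
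Hence $\delta_n=2n^2+1$. ∎

## 4. A criterion for exponential growth

Let $d\ge3$, and suppose that $B$ is not a progression. Normalize $\min B=0$, let $g=\gcd B$, and put
$$F_B=\Delta^B\Big/\prod_{k<l}(z_l^g-z_k^g).$$
The irreducibility in the next lemma goes back to [DZ, R]. We include a short proof.

**Lemma 4.** *$F_B$ is irreducible and involves every variable. It divides $\Delta^S$ only if $S$ is a translate of $B$.*

*Proof.* The roots of a generic polynomial supported on $B$ fall into orbits under the $g$-th roots of unity. The monodromy of hyperplane sections of an irreducible complex curve is the full symmetric group [ACGH, III.1]. Applied to the curve $(z^{b/g})_{b\in B}$, this shows that monodromy permutes the orbits arbitrarily.

For $0\ne b\in B$, choose coefficients so that the $b$ smallest roots approximate those of $\beta_0+\beta_bz^b$. Rotating $\beta_0$ through $b/g$ turns multiplies $b/g$ orbits by $e^{2\pi i/g}$ and fixes the rest. The numbers $b/g$ are coprime, so the conjugates of these elements generate all rotations of individual orbits. Hence the $d$-tuples of roots from distinct orbits sweep out a single hypersurface.

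At the generic point of any factor of $\Delta^B$, some $d-1$ coordinates are generic. The polynomial supported on $B$ that vanishes at them is then generic, with simple roots. So $F_B$ is irreducible. It is symmetric and nonconstant, so it involves every variable.

If $F_B\mid\Delta^S$, it follows that $S$ is not a progression and $F_S\propto F_B$. Let $z_1\ll z_2\ll\cdots$, except that $z_{i+1}=uz_i$. The leading term of $F_B$ is a monomial times $(1-u^{j_i})/(1-u^g)$, where $j_i$ is the $i$-th gap. These polynomials determine $g$ and all the $j_i$. ∎

Now let $\min A=\min B=0$, $A\ne B$, $A'=A\setminus\{0\}$ and $B'=B\setminus\{0\}$. Fix a very general $z\in(\mathbb C^*)^d$ with $F_B(z)=0$. By Lemma 4:

**(G)** Any $d-1$ of the $z_l$ are very general, and $\Delta^S(z)=0$ only when $S$ is a translate of $B$.

The map $T_{A',B'}$ sends $w_j=(z_l^j)_l$ to $w'_j=(\omega_lz_l^j)_l$, with all $\omega_l\neq0$. Define an invertible matrix $(c_{ba})$ and a Laurent polynomial $L$ by
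$$w'_b=\sum_{a\in A'}c_{ba}w_a\quad(b\in B'),\qquad L(\xi,\mu)=\det\big[c_{ba}(\mu\xi^b-\xi^a)\big].$$

**Proposition 5.** *If $L(\xi,\xi^\rho)\not\equiv0$ for every $\rho\in\mathbb Z$, then $\lambda(A,B)>1$.*

### Step 1. A limit system

Let $\gamma$ be a covector annihilating $w_a$ for $a\in A'$. Since $\Delta^A(z)\ne0$, we may normalize $\sum\gamma_l=1$. Put $e_a=(\gamma_lz_l^a)_l$ and $e'_b=(\gamma_l\omega_lz_l^b)_l$.

Both $(e_a)_{a\in A'}$ and $(e'_b)_{b\in B'}$ are bases of the dual of $\mathbb C^d/\mathbb C(1,\dots,1)$. Since $\Delta^B(z)=0$, this dual space also contains $e'_0$. By (G), there is a relation $\sum_{b\in B}\beta_be'_b=0$ with $\beta_0=1$ and all $\beta_b\ne0$.

Let $p=\min A'$. At time $\tau$ write
$$v_j=\Big(\varepsilon^{j+p\tau}y_j,\ \big(z_l^j\omega_l^\tau(1+\varepsilon^p\varphi_{j,l})\big)_l\Big),$$
$$H_i=\Big(-\varepsilon^{-i-p\tau}\eta_i,\ \big(\gamma_lz_l^{-i}\omega_l^{-\tau}(1+\varepsilon^p\psi_{i,l})\big)_l\Big),$$
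with $\varphi_{j,d}=\psi_{i,d}=0$. Let $\xi$ act as the shift, $(\xi\varphi)_j=\varphi_{j+1}$, and put $Z_j=y_{j+p}/y_j$. As $\varepsilon\to0$ the incidence equations become $\eta=1/y$ and
$$e_a(\xi^a\varphi+\psi)=\delta_{a,p}Z\ \ (a\in A'),\qquad e'_b(\xi^b\varphi'+\psi)=0\ \ (b\in B'),$$
$$y'=yQ,\qquad Q=e'_0(\varphi'+\psi).$$

Eliminating $\psi$ gives $\varphi'=M\varphi+\mathbf kZ$ and $Q=\ell\varphi'$. Here the invertible matrix $M$, the column $\mathbf k$ and the row $\ell$ have entries in $\mathbb C[\xi^{\pm1}]$. The characteristic polynomial of $M$ is $L$ up to a monomial, and $M(1)$ is the identity.

We also have $Q=\sum_{b\in B}\beta_b\xi^{-b}e'_b(\psi)$. When $\varphi=0$, the vector $\psi$ is $Z$ times a nonzero constant vector. Therefore $\ell\mathbf k\ne0$.

Write $\ell M^\tau\mathbf k=\sum_nK(n,\tau)\xi^{-n}$ and $f(j,\tau)=(\ell M^{\tau+1}\varphi^0)_j$, where $\varphi^0$ is the initial value of $\varphi$. The limit system is
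$$Z(j,\tau+1)=Z(j,\tau)\frac{Q(j+p,\tau)}{Q(j,\tau)},\qquad Q(j,\tau)=f(j,\tau)+\sum_{\sigma=0}^\tau\sum_nK(n,\tau-\sigma)Z(j-n,\sigma).\tag{1}$$
We will make $f$ vanish at a sparse set of points. At such a point, one small value of $Z$ gets divided by another.

### Step 2. Consequences of the hypothesis

No nontrivial monomial $\chi_{(j,\tau)}=\xi^j\mu^\tau$ is constant on a component of the curve $L=0$. Otherwise $L$ would have a factor $\mu^k-c\xi^\rho$ with $k\ge1$. Setting $\xi=1$ would give $k=c=1$, which the hypothesis excludes.

*The set of $n$ with $K(n,\cdot)\ne0$ is unbounded.* Otherwise the sequence $\ell M^\tau\mathbf k$ would lie in a finite-dimensional complex vector space. Its blocks of $d-1$ consecutive terms would then be linearly dependent over $\mathbb C$. By Cayley–Hamilton, the sequence would be annihilated by a nonzero polynomial in $\mathbb C[\mu]$ as well as by $L$. These two polynomials are coprime, contradicting $\ell\mathbf k\neq0$.

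The linear relations among the rows $\xi^j\ell M^{\tau+1}$ are multiples of the minimal polynomial of $\ell$, which is a nonconstant factor of $L$. Let $\Sigma\subset(\mathbb C^*)^2$ be an irreducible component of its zero set. Since $\varphi^0$ is arbitrary, *we may take $f(x)=\Lambda(\chi_x)$ for any linear functional $\Lambda$ on $\mathbb C(\Sigma)$.*

The degree of $\chi_x$ on $\Sigma$ is $\frac12\sum_P|\operatorname{ord}_P\chi_x|$, which is a norm of $x\in\mathbb Z^2$. By Riemann–Hurwitz, a function on $\Sigma$ that omits three values has bounded degree. So we can fix $n$, with $|n|>p$ and $K(n,\cdot)\neq0$, such that

(∗) $\chi_{(n,\tau_0+1)}$ omits no value in $\mathbb C^*$ on $\Sigma$, where $\tau_0$ is the least $\tau$ with $K(n,\tau)\ne0$.

### Step 3. Choice of $f$

For integers $h\gg h'\gg0$ and any $N$, let
$$X=\{(kn,kh),\ (kn,kh+h'):1\le k\le N\},\qquad t_0=0,\quad t_k=kh+h'+1.$$
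For $x=(kn,\tau)\in X$, put $j=(k-1)n$ and
$$S_x=\sum_{\sigma=t_{k-1}}^{\tau}K(n,\tau-\sigma)\prod_{t_{k-1}\le\sigma'<\sigma}\frac{f(j+p,\sigma')}{f(j,\sigma')}.$$

**Claim.** *There are $h,h'$ such that, for every $N$, some $f$ vanishes exactly on $X$ and has all $S_x\ne0$.*

Choose a place of $\Sigma$ at which $\operatorname{ord}\mu\ne0$, and let $\nu(x)=\operatorname{ord}\chi_x$. There is a constant $R$ such that
$$\operatorname{ord}(\chi_x-a\chi_{x'})\le\min(\nu(x),\nu(x'))+R\qquad(x\ne x',\ a\in\mathbb C^*).\tag{2}$$
Indeed, only the case $\nu(x)=\nu(x')$ matters. Then $\chi_{x-x'}$ is a nonzero power of one fixed nonconstant unit, and all such powers have the same ramification index at the place.

Given $\Gamma>R$, choose $h'$ and then $h$ so large that the values of $\nu$ on $X$ differ pairwise by at least $\Gamma$. Let $V$ be the span of the $\chi_x$ with $x\in X$. Every nonzero element of $V$ equals $a\chi_{x^*}$ plus terms of order at least $\nu(x^*)+\Gamma$, for some $x^*\in X$ and $a\ne0$. By (2), $\chi_u\notin V$ for $u\notin X$.

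Now fix $x\in X$ and let $u=x-(n,\tau_0+1)$. The last nonzero term of $S_x$ is the only one with $f(u)$ in its denominator. So $S_x$ has a pole, as a function of $\Lambda\in V^\perp$, unless $\chi_u-c\chi_{u'}\in V$ for some $c\ne0$ and some other point $u'\notin X$ with first coordinate $j$ or $j+p$.

In that case, for some $x^*\in X$ and $a\ne0$,
$$\operatorname{ord}(\chi_u-c\chi_{u'}-a\chi_{x^*})\ge\nu(x^*)+\Gamma.$$
By (2), the numbers $\nu(u),\nu(u'),\nu(x^*)$ lie within $R$ of one another. For large $\Gamma$ this forces $x^*=x$. It also confines $u'-x$ to a finite set independent of $\Gamma$.

Orders of vanishing are bounded on a finite-dimensional space of functions. So for large $\Gamma$ we get $\chi_{u-x}-a=c\chi_{u'-x}$ identically. Then $\chi_{u-x}$ omits the value $a$, contradicting (∗). A very general $\Lambda\in V^\perp$ therefore proves the claim.

### Step 4. Repeated squaring

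Fix this $f$, and let $n_k=2N-k$. Run (1) with the initial values
$$Z(0,0)=c_0\varepsilon^{n_0},\qquad Z(kn,0)=\varepsilon^{n_k+2n_{k-1}}\quad(1\le k\le N),$$
and $Z=0$ at all other sites. We show by induction that $Z(kn,t_k)=\varepsilon^{n_k}(c_k+o(1))$, where $c_k$ is a nonzero constant times $c_{k-1}^{-2}$.

As long as all values of $Z$ tend to zero, $Q=f+o(1)$. So the orders in $\varepsilon$ of these values change only at points of $X$.

Consider one of the two points $x\in X$ at site $kn$. Up to that time, the smallest order of any value of $Z$ is $n_{k-1}$. It is attained only at site $(k-1)n$, from time $t_{k-1}$ on. Hence
$$Q(x)=\varepsilon^{n_{k-1}}\big(c_{k-1}S_x+o(1)\big).$$
The value at site $kn$ is divided by two such quantities, which completes the induction.

Thus after $O(N)$ steps we obtain the limit function $c_N=\text{const}\cdot c_0^{(-2)^N}$, of degree $2^N$. This proves Proposition 5. ∎

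## 5. Verifying the criterion

Exchanging $A'$ and $B'$ inverts $\mu$. Translating either set multiplies $\mu$ by a power of $\xi$, and reflecting both inverts $z$ and $\xi$. None of these operations affects the condition on $L$.

**Lemma 6.** *Let $k=d-2\ge1$, and let $m\ne n$ be positive. Suppose that deleting the minima, or the maxima, of $A$ and $B$ leaves translates of*
$$P=\{0,m,\dots,km\},\qquad S=\{-n\}\cup\{0,m,\dots,(k-1)m\},$$
*in either order. Put $\hat S=\{-n,m-n\}\cup P$. If $B$ is neither a progression nor a translate of $\hat S\setminus\{e\}$ with $e\in\{-n,m-n,0,km\}$, then $\lambda(A,B)>1$.*

*Proof.* We may compute $L$ with $A'=P$ and $B'=S$. Put $Y=z^m$. The $k+2$ numbers $Y_l$ are distinct, and $\omega Y^j$ is a polynomial in $Y$ of degree at most $k$ for $0\le j<k$. So $\omega$ has degree at most one in $Y$.

Also $z^{-n}\omega=g(Y)$ with $\deg g\le k$. This is a linear relation supported on $\hat S$. By (G), its coefficients at the four listed elements $e$ are nonzero. After rescaling $Y$, we have $\omega=Y-1$, $\deg g=k$ and $g(0)\ne0$. Since $g$ and the $(Y-1)Y^j$ are independent, also $g(1)\neq0$.

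Put $s=\xi^m$, and suppose that $L(\xi,\mu)=0$ with $\mu=s^\sigma$. A left kernel vector of the matrix defining $L$ is a nonzero polynomial $(Y-1)h+\kappa g$, with $\deg h<k$, such that
$$\big((s-\mu)Y-(1-\mu)\big)h(sY)=\kappa\big(\mu\xi^{-n}g(Y)-g(sY)\big).$$
Clearly $\kappa\ne0$. If $\mu=s$, the leading coefficients give $m-n=km$, which is false. So we may substitute $Y=(1-\mu)/(s-\mu)$. With $\theta=n/m$, and with $r$ running over the roots of $g$, this gives
$$\prod_r\big[(1-r)s+rs^\sigma-s^{1+\sigma}\big]=s^{\sigma-\theta}\prod_r\big[1-rs-(1-r)s^\sigma\big].$$

Compare the lowest exponents of $s$. For $\sigma\le0$ we get $\sigma=\theta$, and for $0<\sigma<1$ we get $k\sigma=\sigma-\theta$. Both are impossible.

For $\sigma>1$ we get $\sigma=k+\theta$. After division by $s^k$, the right side has a nonzero term in $s^k$. The positive exponents on the left are $k+\theta-1$ and numbers greater than $k$. Since $\theta\ne1$, this is a contradiction. So Proposition 5 applies. ∎

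**Lemma 7.** *Let $d=4$ and $p\ne q$. If $B$ has gaps $(p,p,q)$ and the last two gaps of $A$ are $(q,p)$, then $\lambda(A,B)>1$.*

*Proof.* Put $m=p+q$. After exchanging and translating, we compute $L$ with $A'=\{0,p,m\}$ and $B'=\{0,q,m\}$. The plane $H_0=\operatorname{span}(w_0,w_p,w_m)$ contains $w_{-p}$. By (G), it contains no further $w_j$. The matrix $(c_{ba})$ has four properties.

- *$c_{mm}=0$.* Indeed, $w'_m$ lies in $H_0\cap H_p=\overline{w_0w_p}$.
- *Every row has at least two nonzero entries.* Otherwise $w'$ is a shift of $w$. Then a translate of $B'$ lies in $\{-p,0,p,m\}$, which is false.
- *$c_{0m}\neq0$.* Otherwise $w'_0$ lies on both $\overline{w_0w_p}$ and $\overline{w_{-m}w_{-q}}$. Then $\Delta^{\{-m,-q,0,p\}}(z)=0$, contradicting (G).
- *$c_{00}$ and $c_{q0}$ are not both zero.* Otherwise $(c_{0p}+c_{0m}z^q)z^q=c_{qp}+c_{qm}z^q$. This quadratic equation would have the four distinct roots $z_l^q$.

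Let $g=\gcd(p,q)$. The hypersurface $F_B=0$ contains a point at which the $z_l^g$ are distinct roots of unity of order dividing $(2p+q)/g$. At that point $\omega=z^p$ and $(c_{ba})$ is a permutation matrix, so the roots of $L$ are $\xi^p,\xi^p,\xi^{-m}$. The matrix is continuous near that point and the hypersurface is irreducible. So only $\rho=p$ and $\rho=-m$ need to be checked at a very general $z$.

Write $[n]=1-\xi^n$. Up to a sign and a monomial,
$$L(\xi,\xi^p)=c_{0m}[q]\big(c_{q0}c_{mp}[m]^2-c_{qp}c_{m0}[q][m+p]\big),$$
$$L(\xi,\xi^{-m})=c_{mp}[p]\big(c_{00}c_{qm}[m][m+p]-c_{0m}c_{q0}[2m][p]\big).$$
In each formula the two products of brackets are linearly independent. Vanishing of the first expression would give $c_{q0}=c_{qp}=0$. Vanishing of the second would give $c_{q0}=0$, hence $c_{qm}\ne0$, hence $c_{00}=0$. Both contradict the four properties, so Proposition 5 applies. ∎

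## 6. The two remaining families

Throughout this section $p<q$, $r=q-p$ and $m=p+q$.

**Proposition 8.** *We have $\lambda(A,B)>1$ in the following cases:*

*(a) $A=\{0,p,2p\}$ and $B=\{0,q,2q\}$, with $q\ne2p$;*

*(b) $A=\{0,p,m,m+p\}$ and $B=\{0,q,m,m+q\}$.*

We use the following count of poles.

**Lemma 9.** *Let $W_{k,n}$ be rational functions of independent variables $\theta_0,\theta_1,\dots$, with $W_{k,0}=\theta_k$. Suppose that the $W_{0,n}-\theta_0$ are distinct constants, and that for $k,n\ge1$*
$$W_{k,n}-W_{k,n-1}=R_{k,n}\,(W_{k-1,\,n-\epsilon_k})^{-\nu_k},$$
*where $0\ne R_{k,n}\in\mathbb C(\theta_0,\dots,\theta_{k-2})$, $\epsilon_k\in\{0,1\}$ and $\nu_k\ge1$. Then the numerator of $W_{k,n}$ has degree at least $\binom{n-1}k$ for $n\ge1$.*

*Proof.* The function $W_{k,n}-\theta_k$ depends only on earlier variables. So the numerator of $W_{k,n}$ is irreducible, and its degree exceeds that of the denominator.

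By induction on $k$, the numerators of the $W_{k-1,n'}$ are distinct. Each increment of $W_{k,\cdot}$ therefore creates a new pole, and the $W_{k,n}$ are distinct too. The denominator of $W_{k,n}$ is divisible by the numerators of $W_{k-1,n'}$ for $1\le n'<n$. Summing degrees gives the bound. ∎

Put $\zeta=e^{2\pi i/q}$ and $\kappa_j=\zeta^{j+p}-\zeta^j\ne0$.

### Proof of (a)

At time $\tau$ write
$$v_j=(\zeta^j+\varepsilon^pw_j,\ 1,\ Y_ju_j,\ Y_j),\qquad H_i=(1,\ -\zeta^i-\varepsilon^pF_i,\ E_i,\ -E_iG_i),$$
where $Y_j=\varepsilon^{q\tau-j}y_j$ and $E_i=\varepsilon^{p+i-q\tau}\eta_i$. Put $x_i=w_{i+q}-w_i$. The limit equations are
$$F_i=w_i+y_i\eta_i(u_i-G_i),\qquad y_{i+p}\eta_i(u_{i+p}-G_i)=-\kappa_i,\qquad G_i=u_{i+2p},$$
$$w'_i=F_i,\qquad y'_{i+q}\eta_i(u'_{i+q}-G_i)=-x'_i,\qquad u'_{i+2q}=G_i.$$
The sequence $u$ is just shifted, and $y$ enters only through the ratios $Z_i=y_i/y_{i+p}$.

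Specialize to data in which $Z$ vanishes except at widely separated sites, called *pulses*. A pulse at $i$ has *amplitude*
$$s=w'_i-w_i=-\kappa_iZ_i\,\frac{u_i-u_{i+2p}}{u_{i+p}-u_{i+2p}}.$$
One time step performs the following assignments, in order:
$$x_i\leftarrow x_i-s,\qquad x_{i-q}\leftarrow x_{i-q}+s,\qquad s\leftarrow\mu\,s\,x_{i-p}/x_i,\qquad i\leftarrow i+r.\tag{3}$$
Here, with $n=i+2p$,
$$\mu=\frac{(u_{n-2p}-u_{n-p})(u_{n-q}-u_n)(u_{n-m}-u_{n-r})}{(u_{n-q}-u_{n-r})(u_{n-2p}-u_n)(u_{n-m}-u_{n-p})}.$$

Since $q\ne2p$, this is a nonconstant Möbius function of each extreme variable, $u_n$ and $u_{n-m}$. Prescribing a nonzero constant value of $\mu$ therefore gives a birational recurrence of order $m$. In a very general solution, any $m$ consecutive terms are distinct. So $\mu$ in (3) may be any nonzero constant.

Scale $x_j$ by $\varepsilon^j$ and the amplitude at $i$ by $\varepsilon^i$, and take $\mu=\varepsilon^q$. In the limit, (3) becomes
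$$x_i\leftarrow x_i-s,\qquad s\leftarrow s\,x_{i-p}/x_i,\qquad i\leftarrow i+r.$$

Launch $2N+1$ pulses from negative sites in $r\mathbb Z$, at a large fixed spacing. They cross the sites $0,r,\dots,Nr$ one after another, in $O(N)$ time steps. Take $x_{kr}=\theta_k$ initially for $0\le k\le N$, and let all other data be generic constants.

Let $W_{k,n}$ be the value of $x_{kr}$ after $n$ pulses have passed. Lemma 9 applies with $\epsilon_k=0$ and $\nu_k=1$. It gives a function of degree at least $\binom{2N}N$. ∎

### Proof of (b)

Write
$$v_j=\big(\zeta^j+\varepsilon^pw_j,\ 1,\ Y_j(\zeta^j+\varepsilon^pu_j),\ Y_j,\ Y_j\varepsilon^{q\tau-j}\tilde y_j\big),$$
$$H_i=\big(1,\ -\zeta^i-\varepsilon^pF_i,\ E_i,\ -E_i(\zeta^{i+p}+\varepsilon^pG_i),\ E_i\varepsilon^{m+p+i-q\tau}\tilde\eta_i\big),$$
where now $Y_j=\varepsilon^{2q\tau-2j}y_j$ and $E_i=\varepsilon^{p+2i-2q\tau}\eta_i$. Put $x_i=w_{i+q}-w_i$ and $e_i=u_{i+p}-u_{i+m}$. The limit equations, for $A$ on the left and $B$ on the right, are
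$$\begin{array}{ll}
F_i=w_i-\kappa_iy_i\eta_i, & w'_i=F_i,\\
y_{i+p}\eta_i(u_{i+p}-G_i)=-\kappa_i,\qquad & \kappa_iy'_{i+q}\eta_i=x'_i,\\
G_i=u_{i+m}+\tilde y_{i+m}\tilde\eta_i, & y'_{i+m}\eta_i(u'_{i+m}-G_i)=-\kappa_i,\\
\tilde y_{i+m+p}\tilde\eta_i=-\kappa_{i+p}, & \tilde y'_{i+m+q}\tilde\eta_i=G_i-u'_{i+m+q}.
\end{array}$$

There are now two types of pulse. A pulse of *type 1* at $i$ is an isolated nonzero ratio $y_i/y_{i+p}$, with amplitude $s=\kappa_i^2y_i/(y_{i+p}e_i)$. One time step performs
$$x_i\leftarrow x_i-s,\quad x_{i-q}\leftarrow x_{i-q}+s,\quad h\leftarrow se_{i-p}/x_i,$$
$$e_{i-p}\leftarrow e_{i-p}+h,\quad e_{i+r}\leftarrow e_{i+r}-h,\quad s\leftarrow hx_{i-p}/e_{i+r},\quad i\leftarrow i+r.$$
A pulse of *type 2* at $i$ has amplitude $s=\kappa_{i+p}\tilde y_{i+p}/\tilde y_{i+2p}$. It acts on $e$ by rule (3) with $\mu=1$, and it fixes $x$.

**Localizing the pulses.** Let all pulses travel on $r\mathbb Z$. Take disjoint sets $S_1,S_2\subset r\mathbb Z$ such that $S_1+r$ meets neither. Define $N_1$ to be 0 on $S_1$ and 3 elsewhere. Define $N_2$ to be 0 on $S_2$, 1 on $S_1$, and 2 elsewhere. Choose integers $\alpha_j,\beta_j$ satisfying, for $i\in r\mathbb Z$,
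$$\beta_{i-p}-\beta_{i+r}=N_2(i+r)-N_2(i),\qquad(\alpha+\beta)_{i-p}-(\alpha+\beta)_{i+r}=N_1(i+r)-N_1(i).$$

Scale $x_j$ by $\varepsilon^{\alpha_j}$ and $e_j$ by $\varepsilon^{\beta_j}$. Scale the amplitudes of types 1 and 2 at $i$ by $\varepsilon^{\alpha_i+N_1(i)}$ and $\varepsilon^{\beta_i+N_2(i)}$. These scalings are consistent with the rules for $s$.

For type 1, the relative change of $e_{i+r}$ at step $i$ has order
$$N_1(i)+N_2(i+r)-N_2(i)>0,$$
and so does the relative change of $x_{i-p}$ at step $i+r$. The other two relative changes at step $i$ have order $N_1(i)$. For type 2, the relative changes of $e_i$ at step $i$, and of $e_{i-p}$ at step $i+r$, have order $N_2(i)$.

So in the limit the only changes of $x$ and $e$ are
$$\text{type 1, } i\in S_1:\quad(x_i,e_{i-p})\mapsto\big(x_i(1-a_i),\ e_{i-p}/(1-a_i)\big),$$
$$\text{type 2, } i\in S_2:\quad(e_i,e_{i-p})\mapsto\big(e_i(1-a_i),\ e_{i-p}/(1-a_i)\big).$$
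Here $a_i$ is $s/x_i$ for type 1 and $s/e_i$ for type 2, evaluated on arrival at $i$. Put $X=xe$ for type 1 and $X=e$ for type 2. At every site,
$$a_{i+r}=a_i\,X_{i-p}^{\rm new}\big/X_{i+r}^{\rm old},\tag{4}$$
where "old" and "new" mean before and after the pulse has passed.

**Case $r\mid p$.** Take $S_1=\{0\}$ and $S_2=\{-p\}$. Only $x_0$, $e_{-p}$ and $e_{-2p}$ ever change. Put $U=x_0e_{-p}$ and $V=e_{-p}e_{-2p}$.

The product of the relations (4) telescopes. For suitable initial amplitudes, it gives $a_0=1/U$ for type 1 and $a_{-p}=1/V$ for type 2. So the two types act by
$$(U,V)\mapsto\big(U,\ V/(1-1/U)\big),\qquad(U,V)\mapsto\big(U(1-1/V),\ V\big).$$

Start with $U$ a variable and $V$ a constant, and send pulses in alternating batches of three. A batch of type 1 gives $\deg V'\ge3\deg U-\deg V$, and symmetrically for type 2. So each batch at least doubles the larger of the two degrees.

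**Case $r\nmid p$.** Let $i_k=2kr$ for $0\le k\le N$. Put $i_k$ in $S_2$ for even $k$ and in $S_1$ for odd $k$. Let $W_k$ be $e_{i_k}$ for even $k$ and $x_{i_k}$ for odd $k$.

Start with $W_k=\theta_k$ and $e_{i_k-p}=1/\theta_k$, and with all other $x_j,e_j$ equal to 1. The relation $e_{i_k-p}=1/W_k$ then persists. Let $W_{k,n}$ be the value of $W_k$ after $n$ rounds, where a round is a pulse of type 2 followed by one of type 1, with generic constant amplitudes.

By (4), a pulse acting at $i_k$ changes $W_k$ by
$$-a_{i_k}W_k=\text{const}\cdot\prod_{l<k}X^{\rm new}_{i_l-p}\big/X^{\rm old}_{i_l}.$$
The factor $l=k-1$ is $W_{k-1,n}^{-2}$ for odd $k$ and $W_{k-1,n-1}^{-1}$ for even $k$. The other factors depend only on $\theta_0,\dots,\theta_{k-2}$. Lemma 9 again gives degree at least $\binom{2N}N$ in $O(N)$ time steps. ∎

## 7. Proof of Theorem 1

By §3, it remains to show that $\lambda(A,B)=1$ implies admissibility. We use induction on $d$. For $d=2$ every pair is admissible.

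**Dimension 3.** Let $A$ and $B$ have gaps $(p,p')$ and $(q,q')$.

Suppose that $B$ is not a progression. If $p'\ne q'$, Lemma 6 shows that $B$ is a translate of three points of $\{0,p',q',p'+q'\}$. Hence $p'\in B-B$, and this also holds if $p'=q'$. By reflection, $p\in B-B$. Symmetrically, $q,q'\in A-A$ if $A$ is not a progression.

- If exactly one set is a progression, its difference occurs as a difference in the other. The pair is in family 2.
- If both are progressions, Proposition 8(a) shows that their differences are equal or in ratio 2. The pair is in family 1 or 2.
- If neither is a progression, then $p,p'\in\{q,q',q+q'\}$ and $q,q'\in\{p,p',p+p'\}$. The equality $p=q+q'$ would force $q=q'=p'$, and $p'=q+q'$ is excluded in the same way. So $\{p,p'\}=\{q,q'\}$, and the pair is in family 1 or 3.

**Dimension $d\ge4$.** We identify a pair with its two words of gaps. Two patterns are excluded by the mirror image of Lemma 6, in which
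$$\hat S=\{0,m,\dots,km\}\cup\{(k-1)m+n,\ km+n\}.$$

(α) *The words $(s,m,\dots,m,m)$ and $(s',m,\dots,m,n)$, with $n\ne m$ and $(s,s')\ne(m,m)$.* Each of the four sets $\hat S\setminus\{e\}$ contains its minimum plus $m$. A set whose word begins with a gap other than $m$, followed by $m$, does not. Nor is it a progression.

(β) *The words $(m,M,M)$ and $(m,m,n)$, with $M>m$.* Delete the maxima. Then $\hat S$ has diameter $2m+M$. The first set has the larger diameter $m+2M$ and is not a progression.

Call the pairs obtained by deleting the last or the first gaps the *left* and *right windows*. By Lemma 3 and induction, both are admissible.

Suppose first that a window is in family 3 but not in family 1. Then $d=4$, and by reflection we may assume that the right window is $(p,q),(q,p)$ with $p\ne q$. If the left window is in family 3, the words are $(q,p,q)$ and $(p,q,p)$, which Proposition 8(b) excludes. Otherwise one word of the left window is constant, which Lemma 7 excludes.

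So both windows are in family 1 or 2. If both are in family 1, so is the pair. If exactly one is, we may assume that the words differ only in the last letter. The pair is then in family 2 or has pattern (α).

Finally, suppose that neither window is in family 1. There are two cases.

*The same set, say $B$, plays the role of the progression in both windows.* Then $B$ is an $m$-progression, and $A$ becomes a union of two $m$-progressions when either endpoint is removed. If $A$ itself is not such a union, both endpoints are isolated and the remaining points form one $m$-progression. This is pattern (α).

*Different sets play this role.* Then the words are $(s,M,\dots,M)$ and $(m,\dots,m,n)$. If $M=m$, we have pattern (α). Otherwise, by symmetry, assume $M>m$. The first $d-1$ points of the first set form a union of two $m$-progressions, but only their first gap can equal $m$. Hence $d=4$ and $s=m$, which is pattern (β).

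This completes the induction. ∎

## 8. Proof of Theorem 2

Call a polygon over an extension field of $\mathbb C$ *almost generic* if any $n$ of its vertices have transcendence degree at least $2n-1$. Such a polygon has distinct vertices and at most one collinear triple, so $T$ is defined at it.

We will show that at such a polygon the differential of $T$ is surjective onto every finite set of output vertices. Then $T$ preserves almost genericity. So the iterated cross-product formula, of degree $4^t$, is nonzero at the generic point of every hypersurface. It therefore has no common factor, which proves the theorem.

Let $p<q$ be the two diagonal lengths, and join the integers at distance $p$ or $q$ by edges. Each edge $f$ has a *partner* $f^*$ with which it is intersected, and $f\cup f^*$ is a translate of $Q=\{a,b,c,e\}$. For $f=xy$, let $\ell_f$ be a linear form defining its line. Write its *marked point* $f\cap f^*$ as $\alpha_{f,x}v_x+\alpha_{f,y}v_y$.

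A covector at an output vertex is a combination of $\ell_f$ and $\ell_{f^*}$. So failure of surjectivity gives finitely many weights $\sigma_f$, not all zero, with
$$\sum_{f\ni x}\sigma_f\alpha_{f,x}\ell_f=0\quad\text{for every }x.\tag{5}$$
Let $\Gamma$ be a connected component of their support.

Call $f=xy$ *slack at $x$* if $\alpha_{f,x}=0$, which means that $\{y\}\cup f^*$ is collinear. An edge cannot be slack at both ends. Two instances of slackness give two translates of $Q$ sharing three points. This forces $Q$ to be a progression and $q=3p$.

By (5), the number of non-slack edges of $\Gamma$ at a vertex is zero, at least three, or two. In the last case the two edges are collinear. So each of the two extreme vertices of $\Gamma$ is either *slack* (all its edges are slack there) or *straight* (it has two collinear non-slack edges). Let $C$ be the unique collinear triple.

*Both extremes are slack.* After rescaling and translating, $(p,q)=(1,3)$ and $C=\{1,2,3\}$. The extremes are 0 and 4, and their only edges are $(0,3)$ and $(1,4)$. At vertex 3 the edge $(0,3)$ is not slack, and the only other possible edge is $(2,3)$. This violates (5).

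*One extreme is straight and the other is slack.* By symmetry, let the straight one be the leftmost vertex 0, so $C=\{0,p,q\}$. The only edge at the rightmost vertex is either $(p,2p)$, with $2p>q$, or $(q,2q)$. There is no other slackness.

In the first case, vertex $q$ can be joined only to $0$ and $q-p$, which violates (5).

In the second case, $\Gamma$ has no vertex strictly between $q$ and $2q$, since the largest such vertex would violate (5). So $p$ has no edge of length $q$, and (5) at $p$ forces $q=2p$. At vertex $q$, the edge $(q,2q)$ would then have to be balanced by edges on the line of $C$. This is impossible.

*Both extremes are straight.* Then $q=2p$, and $\Gamma$ is the triangle on $C=\{0,p,2p\}$, with no slack edges. The solvability of (5) determines each of its three marked points from the other two. The three partners have the form
$$(\kappa,\kappa+2p),\qquad(\kappa+p,\kappa+3p),\qquad(-\kappa,p-\kappa).$$

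If $p\nmid\kappa$, none of them meets $C$, and some endpoint belongs to only one of them. If $p\mid\kappa$, then $\kappa\ge2p$ or $\kappa\le-3p$, and the third partner is disjoint from $C$ and from the other two. Either way, one marked point can be moved while the others stay fixed. The polygon is generic subject to the collinearity of $C$, so this is a contradiction. ∎
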